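\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vo}{\mbox{\boldmath$\omega$}}
\begin{document}
\title[Exact common solutions of Mathisson equations]{All exact common solutions of Mathisson equations under two conditions in Schwarzschild and Kerr fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all motions of a spinning particle outside a Schwarzschild or Kerr black hole which satisfy the Frenkel-Mathisson and Tulczyjew-Dixon conditions simultaneously and exactly. No symmetry of the motion and no expansion in the spin are assumed. There are four types: two families of equatorial geodesics, the motions along the rotation axis, and a family of non-equatorial circular orbits. The equatorial circular orbits, including those near $r=3M$ on which the two conditions agree in leading order, are never exact common solutions. In a Schwarzschild field every value of the spin-to-mass ratio admits exactly one non-radial common solution up to isometry, and we give it in closed form. For small spin it is highly relativistic and lies just outside $r=3M$. In a non-extreme Kerr field there are exactly four circular common solutions for small spin, two near each equatorial photon orbit. The acceleration on these orbits remains finite as the spin tends to zero.
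\end{abstract}

\maketitle

\section{Introduction}

In the pole-dipole approximation a spinning test body in a gravitational field obeys the Mathisson (Mathisson-Papapetrou-Dixon) equations \cite{Mat,Dix}
\begin{equation}\label{m1}
\frac{DP^\mu}{d\tau}=-\frac12 R^{\mu}{}_{\nu\pi\rho}u^\nu S^{\pi\rho},
\end{equation}
\begin{equation}\label{m2}
\frac{DS^{\mu\nu}}{d\tau}=P^\mu u^\nu-P^\nu u^\mu .
\end{equation}
Here $\tau$ is the proper time, $u^\mu$ the 4-velocity, $P^\mu$ the 4-momentum and $S^{\mu\nu}$ the spin tensor. (We use the signature $(-,+,+,+)$, the curvature convention of \cite{MTW} and the units $G=c=1$.) These equations do not specify which point of the body is followed. This point is usually fixed by the Frenkel-Mathisson condition \cite{Mat,Fre}
\begin{equation}\label{fm}
S^{\mu\nu}u_\nu=0
\end{equation}
or by the Tulczyjew-Dixon condition \cite{Dix}
\begin{equation}\label{td}
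S^{\mu\nu}P_\nu=0 .
\end{equation}

The two choices are equivalent to dipole order, but as a rule they give different exact solutions \cite{CN,CLS}. Plyatsko and Stefanyshyn \cite{PS} raised the problem of non-trivial solutions common to (\ref{fm}) and (\ref{td}). They considered the highly relativistic equatorial circular orbits near $r=3M$ in a Schwarzschild field and showed that the velocity under (\ref{td}) agrees with the one found under (\ref{fm}) in \cite{P05}. The agreement holds in leading order in the parameter
\begin{equation}\label{eps}
\varepsilon=\frac{S}{mr},\qquad S^2=\frac12S_{\mu\nu}S^{\mu\nu},\qquad m=-P_\mu u^\mu ,
\end{equation}
which is small for a test particle \cite{Wald}. It was noted already in \cite{P05} that $S^{\mu\nu}P_\nu$ is small but not zero on these orbits. Highly relativistic orbits were later studied in wider regions and in a Kerr field \cite{PF}. A systematic comparison of equatorial circular orbits was made in \cite{TLA}. The orbital frequencies under (\ref{fm}) and (\ref{td}) agree through the second order in the spin, or through the third order after a shift of the center of mass, and differ beyond it.

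The exact common solutions in these fields that we know from the literature are of two kinds. The first is the motion along the Kerr axis with the spin along this axis \cite{Wald}. The second consists of geodesics on which the magnetic part of the curvature vanishes, such as the radial geodesics in a Schwarzschild field \cite{CNZ}. Non-equatorial circular orbits were investigated separately under (\ref{fm}) \cite{PPF}, under (\ref{td}) \cite{SM,Biz}, and in the linear spin approximation \cite{MN}. The comparison of such orbits under the two conditions is mentioned in \cite{Biz} as a separate problem and is not carried out there.

The purpose of this paper is to determine all exact common solutions outside a Kerr black hole. By a {\it common solution} we mean a future-directed timelike world line with $P^\mu$ and $S^{\mu\nu}$ on it, such that $m>0$, $S>0$, and (\ref{m1})--(\ref{td}) all hold exactly. We show that the two known kinds are supplemented by precisely two more. One is a family of equatorial geodesics in a Kerr field. The other is a family of accelerated non-equatorial circular orbits, which for $\varepsilon\ll1$ have a Lorentz factor of order $\varepsilon^{-1/2}$. Thus highly relativistic common orbits near $r=3M$, as sought in \cite{PS}, exist in the exact sense, but they lie off the equatorial plane and their spin is inclined. The classification holds for any value of the spin.

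In Section 2 we reduce the problem to a condition on the world line in any metric, and in Section 3 we write this condition for a Kerr field. The geodesic and accelerated solutions are classified in Sections 4 and 5. Section 6 deals with the existence and number of the circular orbits. Their energy, and the equatorial orbit of \cite{PS}, are considered in Section 7. Section 8 contains the conclusions.

\section{Basic relations following from conditions (\ref{fm}) and (\ref{td}) together}

Bold letters denote vectors in the rest space of $u$, and Latin indices refer to a right-handed orthonormal triad $\vf_i$ in this space. A dot over a bold letter denotes the Fermi-Walker derivative, and $\vk=Du/d\tau$ is the acceleration. Under (\ref{fm}) we have $S^{ij}=S\epsilon_{ijl}n_l$ with a unit vector $\vn$. The force in (\ref{m1}) is then $SH\vn$, where $H=\im Q$ is the magnetic part of the curvature and
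\begin{equation}\label{Qdef}
Q_{ij}=R(u,\vf_i,u,\vf_j)+\frac{\ii}{2}\,\epsilon_{jll'}R(u,\vf_i,\vf_l,\vf_{l'}).
\end{equation}
Contracting (\ref{m2}) with $u_\nu$ gives the well-known relation $P=mu+S\,\vk\times\vn$ (see, for example, \cite{CLS,SS}). Condition (\ref{td}) therefore reads $(\vk\times\vn)\times\vn=0$. Hence $\vk$ is parallel to $\vn$, and $P=mu$.

By (\ref{m2}) the spin tensor is now parallel transported, so $S$ is constant and $\dot\vn=0$. The force is orthogonal to $u$, so $m$ is constant too. With $\sigma=S/m>0$ we obtain
\begin{equation}\label{basic}
\dot\vn=0,\qquad \vk=\sigma H\vn=\alpha\vn ,
\end{equation}
where $\alpha$ is a scalar function.

Conversely, let (\ref{basic}) hold, and define $P=mu$ and $S^{\mu\nu}$ as above with constant $m$ and $S=m\sigma$. The spatial components of $DS^{\mu\nu}/d\tau$ vanish because $\dot\vn=0$, and its contraction with $u_\nu$ vanishes because $\vk\times\vn=0$. All of (\ref{m1})--(\ref{td}) are then satisfied.

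So the common solutions are exactly the solutions of (\ref{basic}). The equations $\dot\vn=0$, $\vk=\sigma H\vn$ already form a closed system, and the requirement that $\vn$ remain an eigenvector of $H$ makes it overdetermined. In an analytic metric its solutions are analytic in $\tau$. An identity proved on some interval of $\tau$ thus holds on the whole world line.

\section{Equations following from (\ref{basic}) in a Kerr field}

We use the Boyer-Lindquist coordinates with $0\le a\le M$, $M>0$, in the region $r>r_+=M+\sqrt{M^2-a^2}$. Put
\begin{eqnarray}
y=a\cos\theta,\qquad \zeta=r+\ii y,\qquad \Sigma=r^2+y^2,\qquad \Delta=r^2-2Mr+a^2,\nonumber\\
\lambda=\sqrt{\Delta/\Sigma},\qquad \kappa=a\sin\theta/\sqrt\Sigma,\qquad M/\zeta^3=\eta_1+\ii\eta_2 .\label{not}
\end{eqnarray}
Since $|y|<r$, we have $\eta_2=0$ only for $y=0$. The Carter tetrad $e_0,\dots,e_3$ is dual to the forms
\begin{eqnarray}
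e^0=\lambda\,(dt-a\sin^2\theta\,d\varphi),\qquad e^1=dr/\lambda,\qquad e^2=\sqrt\Sigma\,d\theta,\nonumber\\
e^3=\Sigma^{-1/2}\sin\theta\,[(r^2+a^2)\,d\varphi-a\,dt].\label{tet}
\end{eqnarray}
The planes $(e_0,e_1)$ and $(e_2,e_3)$ extend regularly to the axis. The Killing vector $\xi=\partial_t$ equals $\lambda e_0-\kappa e_3$. The closed conformal Killing-Yano form $h=r\,e^0\wedge e^1+y\,e^2\wedge e^3$ satisfies \cite{FKK}
\begin{equation}\label{ky}
\nabla_\pi h_{\mu\nu}=g_{\pi\mu}\xi_\nu-g_{\pi\nu}\xi_\mu .
\end{equation}

To $h$ we assign the complex vector $\vZ$ with components
\[
Z_i=h(u,\vf_i)+\frac{\ii}{2}\,\epsilon_{ijl}h(\vf_j,\vf_l),
\]
and likewise to any other 2-form. A change of $u$ acts on these vectors and on $Q$ by the same complex rotation. For $u=e_0$ we have $\vZ=\zeta e_1$, the vector of $\nabla_\mu\xi_\nu$ is $M\zeta^{-2}e_1$, and the Kerr curvature is $Q=M\zeta^{-3}\,\mathrm{diag}(-2,1,1)$. Consequently, for any $u$ the vector of $\nabla_\mu\xi_\nu$ is $M\vZ/\zeta^3$, and
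\begin{equation}\label{Q}
\vZ\cdot\vZ=\zeta^2,\qquad Q_{ij}=\frac{M}{\zeta^3}\left(\delta_{ij}-\frac{3Z_iZ_j}{\zeta^2}\right).
\end{equation}

Write $\xi=Eu-\vV$, where $E=-\xi\cdot u$. In a Fermi-Walker triad $Du/d\tau=\vk$ and $D\vf_i/d\tau=k_iu$. Differentiating the definitions of $Z_i$ and $V_i=-\xi\cdot\vf_i$ and using (\ref{ky}), we find for any timelike world line
\begin{equation}\label{Zdot}
\dot\vZ=\vV+\ii\,\vk\times\vZ,
\end{equation}
\begin{equation}\label{Vdot}
\dot\vV=-\re\frac{M\vZ}{\zeta^3}+E\vk .
\end{equation}

We shall also use a triad adapted to $h$, as in Marck's construction \cite{Marck}. After a boost of $(e_0,e_1)$ and a rotation of $(e_2,e_3)$, neither of which changes the components of $h$, we can write
\begin{eqnarray}
u=\gamma e_0'+we_3',\qquad \gamma=\sqrt{1+w^2},\nonumber\\
\vf_1=e_1',\qquad \vf_2=e_2',\qquad \vf_3=we_0'+\gamma e_3' .\label{triad}
\end{eqnarray}
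From now on numerical indices on $\vk$, $\vn$ and $H$ refer to this triad. In it
\begin{equation}\label{Z}
\vZ=\zeta(\gamma\vf_1+\ii w\vf_2),
\end{equation}
and the only components of $H$ which can be non-zero are
\begin{eqnarray}
H_{11}=\eta_2(1-3\gamma^2),\qquad H_{22}=\eta_2(1+3w^2),\qquad H_{33}=\eta_2,\nonumber\\
H_{12}=H_{21}=-3\eta_1\gamma w .\label{H}
\end{eqnarray}
Note that $H_{11}H_{22}-H_{12}^2<0$ unless $\eta_2=w=0$.

\section{Common solutions describing geodesic motions}

Let $\alpha\equiv0$. Then $H\vn=0$, and by (\ref{H}) this requires $\eta_2=0$, that is $y=0$. For $a\ne0$ the geodesic must be equatorial, and for $a=0$ we choose the coordinates so that it is. We take $e_2'=e_2$ and $e_3'=e_3$. Then $w=(L-aE)/r$, where $L=u_\varphi$ and $E$ are constant.

If $L=aE$, then $H=0$, and any parallel transported spin is allowed.

If $L\ne aE$, the kernel of $H$ is spanned by $\vf_3$, so $\vn=\pm\vf_3$. The normal $\vf_2$ to the equatorial plane is parallel transported. Hence $\vf_3$ is parallel transported if and only if $\re\vZ=r\gamma\vf_1$ keeps its direction. By (\ref{Zdot}) this means $\vV\cdot\vf_3=0$. Since $\vf_3=(wu+e_3)/\gamma$,
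\begin{equation}\label{V3}
\vV\cdot\vf_3=\frac{E(L-aE)+a}{\gamma r}.
\end{equation}
For $a=0$ we have $E>0$ and $L\neq0$, so (\ref{V3}) cannot vanish. For $a\ne0$ it vanishes along the whole geodesic exactly when
\begin{equation}\label{II}
L=a\left(E-\frac1E\right).
\end{equation}
Such a geodesic is future-directed for $E>0$. On it the spin-curvature force vanishes although $H\ne0$. An example is the fall from rest at infinity with $L=0$.

The radial equations for $L=aE$ and for (\ref{II}) are, respectively,
\begin{eqnarray}
(dr/d\tau)^2=E^2-1+2M/r-a^2/r^2,\nonumber\\
r^4(dr/d\tau)^2=(r^2+a^2/E^2)\,[(E^2-1)r^2+2Mr].\label{rad}
\end{eqnarray}
Neither right-hand side has a double zero at $r>r_+$, so none of these geodesics is circular.

\section{Common solutions describing accelerated motions}

Let $\alpha\not\equiv0$. Decompose $\vZ=A\vn+\vZ_\perp$, where $A=\vZ\cdot\vn$. By (\ref{Q}) the relation $\sigma H\vn=\alpha\vn$ splits into
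\begin{equation}\label{split}
\im\frac{A\vZ_\perp}{\zeta^5}=0,\qquad \alpha=\sigma M\,\im\frac{\zeta^2-3A^2}{\zeta^5}.
\end{equation}
There are three cases.

First, suppose $A\equiv0$. The $\vn$-components of (\ref{Zdot}) and (\ref{Vdot}) give $\vV\cdot\vn\equiv0$ and $\alpha E\equiv0$. So $\xi$ is orthogonal to both $u$ and $\vn$. By (\ref{Z}), $A=0$ implies $w=0$ or $\vn=\pm\vf_3$. In either case $e_0'=\gamma u-w\vf_3$ lies in the plane $(u,\vn)$. But $\xi\cdot e_0'=\lambda\,e_0\cdot e_0'\ne0$, so this case is impossible.

Second, suppose $\vZ_\perp\equiv0$. By (\ref{Z}), $w=0$ and $\vn=\pm\vf_1$. By (\ref{Zdot}), $\vV$ is parallel to $\vn$. Thus $\xi$ lies in the plane $(e_0,e_1)$, and $\kappa=0$. Since $\alpha=-2\sigma\eta_2\not\equiv0$, we have $a\ne0$, and the particle moves along the axis with its spin along the axis. Conversely, the axis is a totally geodesic 2-surface on which $H\vf_1=-2\eta_2\vf_1$. So all initial data of this kind give solutions of (\ref{basic}).

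In the third case we work on an interval where $\alpha$, $A$ and $\vZ_\perp$ do not vanish. The first relation in (\ref{split}) shows that $\vZ_\perp=B\vl$, where $\vl$ is a real unit vector orthogonal to $\vn$, and that $\beta=AB/\zeta^5$ is real. Put $\vl'=\vn\times\vl$ and $\dot\vl=\psi\vl'$. Equation (\ref{Zdot}) becomes
\begin{equation}\label{Vcomp}
\vV=\dot A\,\vn+\dot B\,\vl+B(\psi-\ii\alpha)\,\vl' .
\end{equation}
The vector $\vV$ is real. Therefore
\begin{equation}\label{AB}
A=p+\ii c,\qquad B=q+\ii b,\qquad b\psi=\alpha q,
\end{equation}
with real functions $p,q$ and real constants $b,c$. Here $b\ne0$, since otherwise $\alpha q=0$ and $B=0$. It follows that $\vV\cdot\vl'=\alpha|B|^2/b$.

The $\vl'$-component of (\ref{Vdot}) is $d(\vV\cdot\vl')/d\tau+\psi\dot q=0$, or $d(\alpha|B|^2)/d\tau+\alpha q\dot q=0$. It integrates to
\begin{equation}\label{int}
\alpha|B|^3=\mathrm{const}\ne0 .
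\end{equation}

Introduce the following polynomials in $p$ and $q$:
\begin{eqnarray}
\tilde A=p-\ii c,\qquad \tilde B=q-\ii b,\qquad W=A^2+B^2,\qquad \tilde W=\tilde A^2+\tilde B^2,\nonumber\\
F=\frac{B\tilde A-A\tilde B}{2\ii}=bp-cq,\qquad G=B\tilde B+2A\tilde A .\label{pol}
\end{eqnarray}
On the world line the tilde coincides with complex conjugation, and $W=\zeta^2$. The second relation in (\ref{split}) gives
\begin{equation}\label{alpha}
\alpha=\sigma M\beta\,\im\left(\frac BA-\frac{2A}{B}\right)=\frac{\sigma M\beta FG}{A\tilde AB\tilde B}.
\end{equation}
We insert this into the square of (\ref{int}) and use $\beta^2=A^2B^2/W^5=\tilde A^2\tilde B^2/\tilde W^5$. For some constant $C>0$ this yields
\begin{equation}\label{R1}
F^2G^2B^3\tilde B=C\tilde A^2W^5,
\end{equation}
\begin{equation}\label{R2}
F^2G^2B\tilde B^3=CA^2\tilde W^5 .
\end{equation}

We now prove that (\ref{R1}) and (\ref{R2}) force $p$ and $q$ to be constant. As an equation for $p$, relation (\ref{R1}) has degree 12 and a constant leading coefficient. Hence $p$ is constant if $q$ is. Suppose that $q$ is not constant. Then locally $p$ is a branch of an algebraic function of $q$ which is bounded for bounded $q$. Continue this branch analytically along a path in the complex $q$-plane ending at $q=-\ii b$. Both polynomial identities persist along the path. At its end $B\to0$, $\tilde B\to-2\ii b$, and $A,\tilde A,\tilde W$ have finite limits $A_0,\tilde A_0,\tilde W_0$.

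In the limit (\ref{R1}) gives $A_0\tilde A_0=0$, and (\ref{R2}) gives $A_0\tilde W_0=0$. If $A_0\ne0$, then $\tilde A_0=0$ and $\tilde W_0=-4b^2\ne0$, which is a contradiction. Therefore
\[
A_0=0,\qquad \tilde A_0=-2\ii c,\qquad \tilde W_0=-4(b^2+c^2)\ne0 .
\]
If $c=0$, then $F=bA$, and we can cancel $A^2\not\equiv0$ in (\ref{R2}). The left-hand side then tends to zero while the right-hand side does not.

If $c\ne0$, we use the fact that $F$ and $G$ are $O(|A|+|B|)$. By (\ref{R2}),
\[
|A|^2=O\left((|A|+|B|)^4|B|\right).
\]
Near the end of the path this excludes $|A|\ge|B|$, and it then gives $A=O(|B|^{5/2})$. Hence $F\sim-cB$, $G\sim-2\ii bB$ and $W\sim B^2$. The left-hand side of (\ref{R1}) is then exactly of order $B^7$, and the right-hand side is of order $B^{10}$. This is again a contradiction.

Thus $A$ and $B$ are constant, and so are $\alpha$, $r$ and $y$. The relation $|A|^2+|B|^2=\Sigma(1+2w^2)$ shows that $w$ is constant. Moreover $w\ne0$, since $w=0$ would make $B/A$ real and $\alpha$ zero by (\ref{alpha}). For $a\ne0$ we conclude that $\theta$ is constant, and that the orbit is not on the axis. For $a=0$ the particle moves on a sphere with constant speed, and $k_2=\alpha c/(rw)$ is constant. Its path has constant geodesic curvature, so it is a circle, and after a rotation $\theta$ is again constant. In both cases
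\begin{equation}\label{circ}
u=\gamma e_0+we_3,\qquad r,\ \theta,\ w\ \mbox{constant},\qquad w\ne0 .
\end{equation}

It remains to select those orbits (\ref{circ}) which solve (\ref{basic}). Take $e_1'=e_1$, $e_2'=e_2$ in (\ref{triad}), and put
\begin{equation}\label{U}
v=w/\gamma,\qquad U=\lambda v+\kappa .
\end{equation}
Then $\vV=\gamma U\vf_3$ and $E=\gamma(\lambda+\kappa v)$. The triad rotates as $\dot\vf_i=\vo\times\vf_i$. By symmetry the components of $\vo$ and $\vk$ are constant, and the reflection $(t,\varphi)\to(-t,-\varphi)$ shows that $\omega_3=k_3=0$. With $\dot\vZ=\vo\times\vZ$ and $\dot\vV=\vo\times\vV$, equations (\ref{Zdot}) and (\ref{Vdot}) give
\begin{eqnarray}
\omega_2=vk_1-Ur/\Sigma,\qquad v\omega_1=-k_2-Uy/\Sigma,\nonumber\\
U\omega_2=(\lambda+\kappa v)k_1-M(r^2-y^2)/\Sigma^2,\label{om}\\
U\omega_1=-(\lambda+\kappa v)k_2+2Mryv/\Sigma^2 .\nonumber
\end{eqnarray}
Eliminating $\vo$, and using continuity in $a$ for $k_2$ at $a=0$, we obtain
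\begin{equation}\label{k1}
\frac{\lambda k_1}{\gamma^2}=\frac{M(r^2-y^2)}{\Sigma^2}-\frac{U^2r}{\Sigma},
\end{equation}
\begin{equation}\label{k2}
\frac{k_2}{\gamma^2}=-\frac{\cot\theta}{\sqrt\Sigma}\left(U^2+\frac{2Mrv^2}{\Sigma}\right).
\end{equation}

The direction of $\vk$ is Fermi-Walker transported if and only if $\vo\times\vk=0$, that is
\begin{equation}\label{c1}
v^2k_1^2+k_2^2=\frac U\Sigma\,(vrk_1-yk_2).
\end{equation}
(Circular world lines with this property are known as extremely accelerated ones \cite{Page}.) By (\ref{H}), $\vk$ is an eigenvector of $H$ if and only if
\begin{equation}\label{c2}
\eta_2(1+v^2)k_1k_2=\eta_1v\,(k_1^2-k_2^2).
\end{equation}
The corresponding eigenvalue $\Lambda$ is non-zero because $w\ne0$. So (\ref{basic}) holds precisely for
\begin{equation}\label{sig}
\sigma=|\vk|/|\Lambda|,\qquad \vn=(\sgn\Lambda)\,\vk/|\vk| .
\end{equation}
At $\theta=\pi/2$ we have $k_2=\eta_2=0$, and (\ref{c2}) would give $\vk=0$. Hence these orbits are never equatorial. Together with Section 4, this proves the following statement.

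\medskip\noindent{\bf Result 1.} {\it For $0\le a\le M$ the common solutions in the region $r>r_+$ are exactly the following (up to a rotation if $a=0$):
\begin{itemize}
\item[\rm I.] the equatorial geodesics with $L=aE$ and any parallel transported spin;
\item[\rm II.] for $a\ne0$, the equatorial geodesics (\ref{II}) with $\vn=\pm\vf_3$;
\item[\rm III.] for $a\ne0$, the motions along the axis with the spin along the axis;
\item[\rm IV.] the non-equatorial circular orbits (\ref{circ}) whose acceleration (\ref{k1}), (\ref{k2}) is non-zero and satisfies (\ref{c1}), (\ref{c2}), with the spin (\ref{sig}).
\end{itemize}
In particular, no equatorial circular orbit is a common solution.}
\medskip

Types I and III are the known solutions mentioned in Section 1. We have not found types II and IV identified as common solutions in earlier work.

\section{Region of existence of non-equatorial circular orbits}

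We begin with the Schwarzschild field, where $y=\kappa=\eta_2=0$ and $\lambda^2=1-2M/r$. Equations (\ref{k1}) and (\ref{k2}) become
\begin{equation}\label{kS}
k_1=\frac{M-(r-3M)w^2}{\lambda r^2},\qquad k_2=-\frac{w^2\cot\theta}{r}.
\end{equation}
Condition (\ref{c2}) gives $k_2=\pm k_1$, and then (\ref{c1}) gives $k_1=\lambda w^2/[r(1+2w^2)]$. Equating the two expressions for $k_1$, we find
\[
(1+w^2)\,[M-2(r-3M)w^2]=0 .
\]
So the orbits exist precisely for $r>3M$, and $k_1=M/(2\lambda r^2)$ on them.

By rotations and reflections we may take $w>0$ and $\theta<\pi/2$. Then $k_2=-k_1$ and $\Lambda=3M\gamma w/r^3$. From (\ref{kS}) and (\ref{sig}),
\begin{equation}\label{S1}
w^2=\frac{M}{2(r-3M)},\qquad \cot\theta=\frac{r-3M}{\sqrt{r(r-2M)}},\qquad \vn=\frac{e_1-e_2}{\sqrt2},
\end{equation}
\begin{equation}\label{S2}
\frac{S^2}{m^2}=\frac{2r^3}{9M}\cdot\frac{r-3M}{r-2M}\cdot\frac{r-3M}{2r-5M}.
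\end{equation}
Each factor in (\ref{S2}) increases for $r>3M$, and the product takes all values from $0$ to $\infty$. We arrive at the following statement.

\medskip\noindent{\bf Result 2.} {\it In a Schwarzschild field, for every $S/m>0$, there is up to isometry exactly one common solution in $r>2M$ other than the radial geodesics. It is the circular orbit (\ref{S1}), whose radius $r>3M$ is determined by (\ref{S2}).}
\medskip

The spin on this orbit makes an angle of exactly $45^\circ$ with the radial direction. For $\varepsilon\ll1$,
\begin{equation}\label{Sas}
r\simeq3M\left(1+\frac{\varepsilon}{\sqrt6}\right),\qquad \cos\theta\simeq\frac{\varepsilon}{\sqrt2},\qquad \gamma^2\simeq\frac{1}{\sqrt6\,\varepsilon}.
\end{equation}

Now fix $0\le a<M$ and consider any orbit of type IV with small $\varepsilon=\sigma/r$. We first show that it must be close to a photon orbit. In the following estimates the constants depend only on $a/M$.

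By (\ref{Q}) and (\ref{Z}), $\|H\|\le6\gamma^2M/r^3$, so $|\vk|\le6\varepsilon\gamma^2M/r^2$. Since $\lambda\le1$, equation (\ref{k1}) gives
\[
U^2=\frac Mr\left[\frac{r^2-y^2}{\Sigma}+O(\varepsilon)\right],\qquad
\frac{r^2-y^2}{\Sigma}\ge\frac{M^2-a^2}{M^2+a^2}>0 .
\]
Then (\ref{k2}) gives $\cot\theta=O(\varepsilon)$. Hence $y/r=O(\varepsilon M/r)$ and $|U|=\sqrt{M/r}\,[1+O(\varepsilon)]$.

Because $\kappa\le(a/M)\sqrt{M/r}$, the quantity $\lambda v=U-\kappa$ has the sign of $U$, and $|v|$ exceeds a positive constant times $\sqrt{M/r}$. So both $y/(rv)$ and $\eta_2/(\eta_1v)$ are $O(\varepsilon)$. Up to factors $1+O(\varepsilon)$, relations (\ref{c2}), (\ref{c1}), (\ref{H}) and (\ref{sig}) now give in turn
\begin{eqnarray}
|k_2|\simeq|k_1|,\qquad k_1\simeq\frac{Uv}{r(1+v^2)},\qquad |\Lambda|\simeq\frac{3M\gamma^2|v|}{r^3},\nonumber\\
\varepsilon\gamma^2\simeq\frac{\sqrt2}{3(1+v^2)}\sqrt{\frac rM}.\label{est}
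\end{eqnarray}
The last relation shows that $\delta\equiv\gamma^{-2}=O(\varepsilon)$, so $v=s+O(\varepsilon)$ with $s=\pm1$.

The equality $\lambda|v|+s\kappa=\sqrt{M/r}\,[1+O(\varepsilon)]$ cannot hold at large $r$. Therefore $r$ is bounded, and
\begin{equation}\label{Phi}
\Phi_s(r)\equiv\sqrt{Mr}-\sqrt\Delta-sa=O(\varepsilon).
\end{equation}
The function $\Phi_s$ is positive at $r_+$. It is strictly decreasing, since $(r-M)/\sqrt\Delta\ge1$, and it tends to $-\infty$. Its only zero $r_s$ satisfies $r_s^2-3Mr_s+2sa\sqrt{Mr_s}=0$. This is the radius of the co-rotating ($s=1$) or counter-rotating ($s=-1$) equatorial photon orbit. At this radius
\begin{equation}\label{ph}
\sqrt\Delta=\frac{r_s-M}{2}\sqrt{\frac{r_s}{M}},\qquad \Phi_s'(r_s)=-\frac32\sqrt{\frac{M}{r_s}} .
\end{equation}
With $s'=\sgn\cos\theta$, we have shown that as $\varepsilon\to0$
\begin{equation}\label{base}
(r,\theta,k_1,k_2)\to\left(r_s,\frac\pi2,k_*,-s'k_*\right),\qquad k_*=\frac12\sqrt{\frac{M}{r_s^3}} .
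\end{equation}

Next we prove existence and uniqueness near each of the four points (\ref{base}). Put $\gamma^{-2}=\delta$ and $v=s\sqrt{1-\delta}$ in (\ref{k1})--(\ref{c2}). These are four equations for $r,\theta,k_1,k_2$ which are analytic at $\delta=0$, where they are satisfied by (\ref{base}).

At this point the first two equations do not involve $k_1$ and $k_2$. The Jacobian of their right-hand sides with respect to $(r,\theta)$ is $\mathrm{diag}(-3M/r_s^3,\,3M/r_s^2)$. The last two equations reduce to
\[
k_1^2+k_2^2-2k_*k_1=0,\qquad k_1^2-k_2^2=0,
\]
and their Jacobian determinant with respect to $(k_1,k_2)$ is $4s'k_*^2\ne0$. By the implicit function theorem there is a unique nearby solution, analytic in $\delta$. For small $\delta>0$ it is an orbit of type IV.

To first order in $\delta$, equations (\ref{k1}) and (\ref{k2}) read
\begin{equation}\label{lin}
\lambda k_*\delta=-\frac{3M}{r_s^3}(r-r_s)+2\lambda k_*\delta,\qquad
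s'k_*\delta=\frac{3M}{r_s^2}\cos\theta ,
\end{equation}
where $\lambda k_*=(r_s-M)/(4r_s^2)$ by (\ref{ph}). By (\ref{sig}), $\varepsilon$ is also analytic in $\delta$, and (\ref{est}) gives $\varepsilon=\delta\sqrt{r_s/M}/(3\sqrt2)+O(\delta^2)$. This relation can be inverted, which completes the proof of the following statement.

\medskip\noindent{\bf Result 3.} {\it For every $0\le a<M$ there is $\varepsilon_0>0$ such that for $0<\varepsilon<\varepsilon_0$ there are exactly four orbits (\ref{circ}) of type IV. They are labelled by $s,s'=\pm1$, and}
\begin{eqnarray}
r=r_s+\frac{\varepsilon(r_s-M)}{2\sqrt2}\sqrt{\frac{r_s}{M}}+O(\varepsilon^2),\qquad
\cos\theta=\frac{s'\varepsilon}{\sqrt2}+O(\varepsilon^2),\nonumber\\
\gamma^2=\frac{1}{3\sqrt2\,\varepsilon}\sqrt{\frac{r_s}{M}}+O(1),\qquad
\vn=\frac{s(s'e_1-e_2)}{\sqrt2}+O(\varepsilon).\label{Kas}
\end{eqnarray}
For $a=0$ these expressions agree with (\ref{Sas}).

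\section{Values of energy, acceleration and velocity}

The conserved energy of a spinning particle \cite{Dix} takes the form
\begin{equation}\label{En}
\mathcal E=-P^\mu\xi_\mu-\frac12S^{\mu\nu}\nabla_\mu\xi_\nu=mE-S\,\vn\cdot\im\frac{M\vZ}{\zeta^3}.
\end{equation}
On the Schwarzschild orbit (\ref{S1}), (\ref{S2}) we obtain the exact values
\begin{equation}\label{ES}
\frac{\mathcal E}{m}=\lambda\gamma+\frac{M}{6\lambda\gamma r},\qquad
\gamma^2=\frac{2r-5M}{2(r-3M)},\qquad |\vk|=\frac{M}{\sqrt2\,\lambda r^2}.
\end{equation}
Thus the acceleration is $1/\sqrt2$ times that of a static observer at the same point. By (\ref{kS}), $w^2$ is exactly half of its value on the circular geodesic of the same radius.

On the Kerr orbits (\ref{Kas}) the spin term in (\ref{En}) is of relative order $\varepsilon$, and $E=\gamma\sqrt{M/r_s}\,[1+O(\varepsilon)]$. For a geodesic the left-hand side of the first equation in (\ref{lin}) is absent, so at the same radius its $\delta$ is half as large in leading order. Therefore
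\begin{eqnarray}
\frac{\mathcal E^2}{m^2}=\frac{1}{3\sqrt2\,\varepsilon}\sqrt{\frac{M}{r_s}}+O(1),\qquad
\frac{\mathcal E^2}{\mathcal E_{geod}^2}=\frac12+O(\varepsilon),\nonumber\\
|\vk|=\sqrt{\frac{M}{2r_s^3}}+O(\varepsilon).\label{EK}
\end{eqnarray}
The acceleration and the relative difference in energy stay finite as $\varepsilon\to0$. These orbits are therefore essentially non-geodesic in the sense of \cite{PS}.

Finally, let us compare the two conditions on the equatorial orbit $r=3M$ of \cite{PS,P05}. Result 1 shows that it is not a common solution. We now check that the two world lines differ as well. For $a=0$, $r=3M$, $\theta=\pi/2$ and $w>0$,
\[
\frac{Du}{d\tau}=\chi\vf_1,\qquad \frac{D\vf_1}{d\tau}=\chi u,\qquad \frac{D\vf_3}{d\tau}=0,\qquad \chi=\frac{1}{\sqrt3\,r}.
\]
Take the spin tensor $S\,\vf_1\wedge(u\sinh x+\vf_3\cosh x)$ with a constant $x$. It annihilates the vector $u\cosh x+\vf_3\sinh x$. Equation (\ref{m2}) gives $P=mu-S\chi\cosh x\,\vf_3$, and (\ref{m1}) gives
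\begin{equation}\label{eq3}
m\chi=\frac{SM}{r^3}\left[3\gamma w\cosh x+(2+3w^2)\sinh x\right].
\end{equation}

Under (\ref{fm}) we have $x=0$. Under (\ref{td}) we have $m=\mathcal M\cosh x$ and $\tanh x=-S\chi/\mathcal M$, where $\mathcal M^2=-P_\mu P^\mu$. In the latter case we define $\varepsilon$ with the mass $\mathcal M$. The two conditions then give, respectively,
\begin{equation}\label{diff}
\gamma w=\frac{1}{\sqrt3\,\varepsilon},\qquad
\gamma w=\frac{1}{\sqrt3\,\varepsilon}+\frac{\varepsilon\,(2+3w^2)}{3\sqrt3}.
\end{equation}
The leading terms reproduce the agreement found in \cite{PS}. However, the difference between the two values of $\gamma w$ tends to $1/3$ as $\varepsilon\to0$. This limit is unchanged if $\varepsilon$ is defined with $m$ in both cases, because $m/\mathcal M=1+O(\varepsilon^2)$.

\section{Conclusions}

Outside a Kerr black hole, equations (\ref{m1}), (\ref{m2}) have exactly four types of solutions which satisfy both (\ref{fm}) and (\ref{td}). The equatorial circular orbits are not among them. Apart from the motions along the axis, the only accelerated common solutions are the non-equatorial circular orbits. In a Schwarzschild field they are given by (\ref{S1}), (\ref{S2}) for every value of the spin, and they form the exact intersection of the families of non-equatorial orbits allowed by the two conditions. For $a<M$ and sufficiently small $\varepsilon$ they are necessarily highly relativistic and lie near the photon orbits. On all common solutions $P^\mu=mu^\mu$ and the spin tensor is parallel transported, so they also satisfy the truncated equations commonly used in the linear spin approximation.

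Our results concern the pole-dipole equations, and we have not studied the stability of the orbits or the effect of higher multipoles. It also remains open how many orbits of type IV exist in a Kerr field for large spin or for $a=M$. By Result 1, this is a purely algebraic question about equations (\ref{k1})--(\ref{sig}).

\end{document}
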